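\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,lmodern}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\title{Bayonet Codes Beyond Haj\'os Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DEF}[1]{\textit{\textbf{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\bS}{\overline{\mathcal{S}}}

\begin{document}
\maketitle

\begin{abstract}
We study the \textit{bayonet part} $M\cap a^*ba^*$ of a finite maximal code~$M$ containing~$a^n$. Cordero proved that, modulo~$n$, it is always of Haj\'os when~$n$ has at most three prime factors or is of the form~$p^kq$. We prove the converse: for every other~$n$, we build a finite maximal code whose bayonet part is not of Haj\'os. Such a code violates the factorization conjecture already on its words with at most one~$b$.

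We then prove two bounds that hold for all~$n$. A bayonet code has at most~$5m/3$ words of length at most~$m$, which lowers Hansel's constant~$1+1/\sqrt2$ of~1982. A bayonet code with~$s$ words has total length greater than~$4s^2/9$, so the triangle inequalities hold on average up to a factor~$9/8$. The triangle conjecture itself remains open.
\end{abstract}

\section*{Introduction}

Much of the theory of variable-length codes grew from Sch\"utzenberger's attempt to describe finite maximal codes by means of prefix codes. Our general reference is the book~\cite{BPR}.

Let $\A=\{a,b\}$. A set $X\subseteq\A^+$ is a \DEF{code} if no word has two factorizations into elements of~$X$. It is \DEF{maximal} if no other code contains it. A finite maximal code~$M$ contains exactly one power~$a^n$ of the letter~$a$, and we call~$n$ its \DEF{order}. Identifying a set with the formal sum of its words, Reutenauer~\cite{Reu} proved that
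\begin{equation}\label{eq:reu}
M-1=P(\A-1)S
\end{equation}
for some noncommutative polynomials $P,S$ with integer coefficients. The \DEF{factorization conjecture} asked for $P$ and~$S$ with nonnegative coefficients. It has just been refuted by a code of order~$3$, found by Gilburg and presented by De~Felice, Gilburg, Perrin and Reutenauer~\cite{DGPR}. That code is not even commutatively equivalent to a prefix code.

The counterexample leaves open the first case of commutative equivalence, which concerns words with a single~$b$. A \DEF{bayonet code} is a code included in $a^*ba^*$, and the \DEF{bayonet part} of~$M$ is $M\cap a^*ba^*$. Perrin and Sch\"utzenberger~\cite{PS} conjectured that every bayonet code~$X$ satisfies
\begin{equation}\label{eq:triangle}
\left|\{x\in X,\ |x|\le m\}\right|\le m\quad\text{for all } m\geq 0.
\end{equation}
Shor~\cite{Shor} disproved this. The \DEF{triangle conjecture} is now the statement that~\eqref{eq:triangle} holds for the bayonet part of every finite maximal code.

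The best results on it come from factorizations of cyclic groups~\cite{DF,Cor}. Write $[n]=\{0,\dots,n-1\}$, and let $C_M(b)$ be the bayonet part of~$M$ with all exponents reduced modulo~$n$. It is an $n$-\DEF{complete bayonet code} ($n$-cbc): a set of~$n$ words of $a^{[n]}ba^{[n]}$ that forms a code together with~$a^n$. Cordero~\cite{Cor} defined a class of \textit{Haj\'os} cbc and showed that they satisfy~\eqref{eq:triangle}. He proved that all $n$-cbc are of Haj\'os exactly when~$n$ is a product of at most three primes or has the form~$p^kq$ with $p,q$ prime. These~$n$ are the \DEF{cbc Haj\'os numbers}. He left open whether a non-Haj\'os cbc can be the set $C_M(b)$ of a finite maximal code. A negative answer would have proved the triangle conjecture. In the other direction, the completion theorems of Lam~\cite{Lam} and Cordero~\cite{Cor} apply only to Haj\'os cbc.

In this paper, we show that the answer is positive for every order at which a non-Haj\'os cbc exists. Thus the bayonet parts of all finite maximal codes of order~$n$ are of Haj\'os if and only if~$n$ is a cbc Haj\'os number (Theorem~\ref{th:classification}). For instance, a translate of Cordero's non-Haj\'os $36$-cbc is the bayonet part of a finite maximal code. This cannot be deduced from~\cite{DGPR}, since~$3$ is a cbc Haj\'os number.

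For the remaining orders, one therefore needs arguments that ignore the Haj\'os structure. The best general estimate that we know of is due to Hansel~\cite{Han}: inequality~\eqref{eq:triangle} holds with $(1+1/\sqrt2)\,m$ on the right. We lower this to $5m/3$ (Theorem~\ref{th:pointwise}), and we show that on average the loss is at most~$9/8$ (Theorem~\ref{th:average}). We neither prove nor disprove the triangle conjecture.

The paper has four sections. The first gives a counting criterion for finite maximal codes. The second proves our main tool, a transfer theorem that changes the bayonet part of such a code while keeping it finite and maximal. The third applies it to complete non-Haj\'os cbc and to classify the orders. The fourth contains the two general bounds. We end with some open questions.

\section{Counting factorizations}

In this section, we recognize finite maximal codes by counting the factorizations of words surrounded by long powers of~$a$.

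Fix $n\ge1$. A \DEF{core} is a word that begins and ends with~$b$. Every word containing~$b$ is uniquely written $a^i\omega a^j$ with $\omega$ a core. We call $i$ and~$j$ its \DEF{left} and \DEF{right exponents}.

\begin{definition}
A \DEF{weighted set} of order~$n$ is a polynomial $M\in\N\langle\A\rangle$ whose part without~$b$ is exactly~$a^n$. For a core~$\omega$, we denote by $M_\omega\in\N[x,y]$ the polynomial in which $x^iy^j$ has the coefficient of $a^i\omega a^j$ in~$M$.
\end{definition}

For $k\ge0$, we define two bilinear operations on $\Z[x,y]$ by
\begin{align*}
x^iy^j\circ_k x^ry^t&=\begin{cases}x^iy^t&\text{if } j+r\equiv k \pmod n,\\0&\text{otherwise,}\end{cases}\\
x^iy^j *_k x^ry^t&=\begin{cases}x^iy^t&\text{if } j+r\equiv k \pmod n\text{ and } j+r\le k,\\0&\text{otherwise.}\end{cases}
\end{align*}
The first one is the composition of~\cite{Cor}. The second one records that a power~$a^k$ can be filled by $a^j$, some copies of~$a^n$, and~$a^r$. Any product of these operations is associative. Writing $\mu_n$ for the group of $n$-th roots of unity, we have
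\begin{equation}\label{eq:fourier}
(U\circ_kV)(x,y)=\frac1n\sum_{\theta\in\mu_n}\theta^{-k}\,U(x,\theta)\,V(\theta,y).
\end{equation}

Given a weighted set~$M$, we define polynomials $F_\omega$ by
\begin{equation}\label{eq:rec}
F_\omega=M_\omega+\sum_{\omega=\omega'a^k\omega''}M_{\omega'}*_kF_{\omega''},
\end{equation}
where $\omega'$ and $\omega''$ range over cores. The coefficient of $x^iy^j$ in $F_\omega$ counts, with multiplicities, the factorizations of $a^i\omega a^j$ over~$M$ whose first and last factors contain~$b$.

\begin{lemma}\label{lem:count}
If $F_\omega(1,1)=n$ for every core~$\omega$, then~$M$ is a finite maximal code. In particular, its coefficients are $0$ or~$1$.
\end{lemma}

\begin{proof}
A power of~$a$ has at most one factorization over~$M$. A factorization of $a^i\omega a^j$ is determined by what remains after deleting its initial and final factors~$a^n$. Hence this word has at most $F_\omega(1,1)=n$ factorizations, counted with multiplicities. If a word~$w$ had two, then $w^t$ would have at least~$2^t$ for all~$t$, which is impossible. So~$M$ is a code.

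Since $F_{bwb}\neq0$, every word~$w$ is a factor of a word of~$M^*$. A finite code with this property is maximal~\cite[Section~2.5]{BPR}.
\end{proof}

We will maintain a stronger condition, which is stable under our constructions. Fix a partition
\[
\mu_n\setminus\{1\}=\cP\sqcup\cS,
\]
and set $\bP=\cP\cup\{1\}$ and $\bS=\cS\cup\{1\}$.

\begin{definition}
A weighted set is \DEF{adapted} to $(\cP,\cS)$ if, for every core~$\omega$, we have $F_\omega(1,1)=n$ and $F_\omega(\zeta,\eta)=0$ for all other pairs $(\zeta,\eta)\in\bP\times\bS$.
\end{definition}

By Lemma~\ref{lem:count}, an adapted weighted set is a finite maximal code, and we call it an \DEF{adapted code}. The definition is suggested by~\eqref{eq:reu}, where $\cP$ and $\cS$ would be the roots of the parts of $P$ and~$S$ without~$b$. We do not use Reutenauer's theorem.

\section{Transfer}

In this section, we replace the bayonet part of an adapted code by a different one. Restivo, Salemi and Sportelli~\cite{RSS} and Lam~\cite{Lam} complete codes by composition with prefix and suffix codes. A composition step that keeps the order can only add multiples of~$n$ to the exponents of the bayonet words. The next theorem also changes their residues.

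\begin{theorem}\label{th:transfer}
Let $M$ be an adapted code. There is an integer~$h$ with the following property. Suppose that $U\in\N[x,y]$ is divisible by~$y^h$ and that
\begin{equation}\label{eq:equiv}
U(x,\eta)=M_b(x,\eta)\quad\text{for all }\eta\in\bS.
\end{equation}
Then there is an adapted code~$M'$ such that $M'_b=U$.

The same holds if $U$ is divisible by~$x^h$ and $U(\zeta,y)=M_b(\zeta,y)$ for all $\zeta\in\bP$.
\end{theorem}

\begin{proof}
Reversal of words exchanges $x$ with~$y$ and $\cP$ with~$\cS$, so it is enough to prove the first statement. Let~$h$ be the sum of the largest left exponent and the largest right exponent of the words of~$M$ containing~$b$. For $k\geq0$, define a linear operator by
\[
G_k(V)=\begin{cases}M_b*_kV&\text{if } k<h,\\ U\circ_kV-U*_kV&\text{if } k\ge h.\end{cases}
\]
It preserves nonnegativity of coefficients, and $G_k(V*_\ell V')=G_k(V)*_\ell V'$.

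Every core other than~$b$ is uniquely written $ba^k\psi$ with $\psi$ a core. We define~$M'$ to have $a^n$ as its part without~$b$, and
\[
M'_b=U,\qquad M'_{ba^k\psi}=M_{ba^k\psi}+G_k(M_\psi).
\]
Only finitely many $M_\psi$ are nonzero. For each of them, $G_k(M_\psi)=0$ when~$k$ is large, because $\circ_k$ and $*_k$ then agree. So~$M'$ is a weighted set. Let $F'_\omega$ be its polynomials~\eqref{eq:rec}. We claim that
\begin{equation}\label{eq:claim}
F'_\omega(x,\eta)=F_\omega(x,\eta)\quad\text{for all cores $\omega$ and all }\eta\in\bS.
\end{equation}
This implies that $M'$ is adapted, which proves the theorem.

We prove~\eqref{eq:claim} by induction on the number of letters~$b$ in~$\omega$. For $\omega=b$, it is~\eqref{eq:equiv}. Let $\omega=ba^k\psi$ and $\eta\in\bS$. The value of $V*_\ell V'$ at $y=\eta$ depends on~$V'$ only through $V'(x,\eta)$. So, at $y=\eta$, the induction hypothesis lets us replace each $F'_{\omega''}$ by $F_{\omega''}$ in the recurrence for~$F'_\omega$. Subtracting the recurrence for~$F_\omega$, we obtain at $y=\eta$
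\begin{align*}
F'_\omega-F_\omega&=(U-M_b)*_kF_\psi+G_k(M_\psi)+\sum_{\psi=\psi'a^\ell\psi''}G_k(M_{\psi'})*_\ell F_{\psi''}\\
&=(U-M_b)*_kF_\psi+G_k(F_\psi).
\end{align*}

If $k<h$, then $U*_kF_\psi=0$ because $y^h$ divides~$U$. The remaining two terms cancel.

If $k\ge h$, then $M_b*_kF_\psi=M_b\circ_kF_\psi$ by the choice of~$h$, since each exponent of~$x$ in $F_\psi$ is the left exponent of a word of~$M$. The difference is therefore $(U-M_b)\circ_kF_\psi$. By~\eqref{eq:fourier}, its value at $y=\eta$ is
\[
\frac1n\sum_{\theta\in\mu_n}\theta^{-k}\,(U-M_b)(x,\theta)\,F_\psi(\theta,\eta).
\]
The terms with $\theta\in\bS$ vanish by~\eqref{eq:equiv}. Those with $\theta\in\cP$ vanish because~$M$ is adapted. This proves~\eqref{eq:claim}.
\end{proof}

We now restate the theorem modulo~$n$. We identify a subset~$X$ of $\Z_n\times\Z_n$ with the corresponding subset of $a^{[n]}ba^{[n]}$, and with the polynomial $\sum_{(i,j)\in X}x^iy^j$, whose exponents are taken in~$[n]$. Likewise, we write $R(x)=\sum_{r\in R}x^r$ for $R\subseteq\Z_n$. The \DEF{row} of~$X$ at~$i$ is $\{j,\ (i,j)\in X\}$, and its \DEF{column} at~$j$ is $\{i,\ (i,j)\in X\}$.

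\begin{definition}
A \DEF{row move} replaces each row~$T$ of~$X$ by a set~$T'$ such that $T'(\eta)=T(\eta)$ for all $\eta\in\bS$. A \DEF{column move} replaces each column~$R$ by a set~$R'$ such that $R'(\zeta)=R(\zeta)$ for all $\zeta\in\bP$.

We say that~$X$ is \DEF{attainable} if $M_b\equiv X$ modulo $(x^n-1,y^n-1)$ for some adapted code~$M$.
\end{definition}

\begin{corollary}\label{cor:moves}
Row moves and column moves preserve attainability. If~$X$ is attainable then, for every large enough multiple~$H$ of~$n$, the set $a^HXa^H$ is the bayonet part of a finite maximal code of order~$n$.
\end{corollary}

\begin{proof}
Let $M$ be an adapted code with $M_b\equiv X$, and let $X'$ be obtained from~$X$ by a row move. Choose a large multiple~$H_1$ of~$n$ and replace each monomial $x^iy^j$ of~$M_b$ by $x^{H_1+(i \bmod n)}y^j$. This does not change the values at $x\in\mu_n$. By the second part of Theorem~\ref{th:transfer}, we may thus assume that
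\[
M_b(x,\eta)=x^{H_1}X(x,\eta)=x^{H_1}X'(x,\eta)\quad\text{for all }\eta\in\bS.
\]
The first part then gives an adapted code~$M'$ with $M'_b=x^{H_1}y^{H_2}X'$, where $H_2$ is a large multiple of~$n$. So~$X'$ is attainable. Column moves are symmetric.

Taking $X'=X$ gives a finite maximal code with bayonet part $a^{H_1}Xa^{H_2}$. Now, if~$w$ is a bayonet word of a finite maximal code~$M$ of order~$n$, then $(M\setminus\{w\})\cup wM$ is again such a code, being a finite maximal prefix code over the alphabet~$M$. Its bayonet part is that of~$M$ with~$w$ replaced by~$wa^n$. Symmetrically, $w$ can be replaced by~$a^nw$. Repeating these steps, we reach $a^HXa^H$ for any multiple $H\geq H_1,H_2$ of~$n$.
\end{proof}

\section{Non-Haj\'os bayonet parts}

In this section, we first build an adapted prefix code. Four moves then turn its bayonet part into any member of a large family of cbc. Finally, we classify the orders.

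Throughout the section,
\[
n=uv,\qquad u=pp',\qquad v=qq',\qquad \gcd(u,v)=1,
\]
where $p,p',q,q'\geq2$ are integers, not necessarily prime. We identify $\Z_n$ with $\Z_u\times\Z_v$. Each $\zeta\in\mu_n$ is uniquely a product $\alpha\beta$ with $\alpha\in\mu_u$ and $\beta\in\mu_v$, and we always write roots of unity in this form. We set
\[
L=v[p]+u[q]\subseteq\Z_n .
\]
It has $pq$ elements, and $L(\alpha\beta)=\sum_{s<p}\alpha^{vs}\sum_{t<q}\beta^{ut}$. We take for~$\cP$ the set of zeros of~$L$ in~$\mu_n$, that is
\begin{equation}\label{eq:P}
\cP=\{\alpha\beta,\ \alpha\in\mu_p\setminus\{1\}\text{ or }\beta\in\mu_q\setminus\{1\}\},
\end{equation}
and for~$\cS$ the other elements of $\mu_n\setminus\{1\}$.

A pair $(L,T)$ is a \DEF{factorization} of~$\Z_n$ if each element is uniquely the sum of an element of~$L$ and one of~$T$. Equivalently, $L(1)T(1)=n$ and $L(\zeta)T(\zeta)=0$ for all $\zeta\in\mu_n\setminus\{1\}$. So $(L,T)$ is a factorization if and only if $|T|=p'q'$ and~$T$ vanishes on~$\cS$.

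\subsection{An adapted prefix code}

For $c\in[p]$, choose an integer $e_c\geq0$ such that
\[
e_c\equiv0\pmod u\quad\text{and}\quad c+1+e_c\equiv p\pmod v.
\]
We set
\[
Z=\{a^p\}\cup\bigcup_{c\in[p]}a^cb\A^{e_c}\qquad\text{and}\qquad M=Z^{n/p}.
\]
These are finite maximal prefix codes, and~$M$ has order~$n$. All words of~$Z$ have length~$p$ modulo~$v$, so all words of~$M$ have length divisible by~$v$. Combining a prefix code with a counting condition in this way is in the spirit of Perrin's asynchronous codes~\cite{Per}.

\begin{proposition}\label{prop:base}
The code~$M$ is adapted to $(\cP,\cS)$.
\end{proposition}

\begin{proof}
Let $\omega$ be a core. The left exponents of the words of~$M$ lie in~$[n]$. For $i\in[n]$, the infinite word $a^i\omega aaa\cdots$ has a unique factorization over the maximal prefix code~$M$. Its first factor contains~$b$, and the factor containing the last~$b$ has some right exponent~$j(i)$. Thus $F_\omega=\sum_{i\in[n]}x^iy^{j(i)}$, and $F_\omega(1,1)=n$. Counting letters gives
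\begin{equation}\label{eq:length}
i+|\omega|+j(i)\equiv0\pmod v.
\end{equation}
Let $c\in[p]$ and $g\in[n/p]$. The word $a^{pg}\,a^c\omega a^{j(c)}\,a^{n-pg}$ is a product of a multiple of~$n/p$ words of~$Z$, so it belongs to~$M^*$. Hence $j(c+pg)\equiv j(c)-pg\pmod n$. For $\zeta,\eta\in\mu_n$, it follows that
\[
F_\omega(\zeta,\eta)=\Bigl(\sum_{c\in[p]}\zeta^c\eta^{j(c)}\Bigr)\Bigl(\sum_{g\in[n/p]}(\zeta/\eta)^{pg}\Bigr).
\]

Let $\zeta=\alpha\beta\in\bP$ and $\eta=\alpha'\beta'\in\bS$ be such that $F_\omega(\zeta,\eta)\ne0$. The second factor forces $\zeta^p=\eta^p$. So $\alpha^p=\alpha'^p$, and $\beta=\beta'$ because~$p$ is prime to~$v$. Since $\eta\notin\cP$, we have $\beta\notin\mu_q\setminus\{1\}$. By~\eqref{eq:P}, either $\zeta=1$ or $\alpha\in\mu_p\setminus\{1\}$. In both cases $\alpha'^p=\alpha^p=1$, and $\eta\notin\cP$ gives $\alpha'=1$.

So $\eta=\beta$, and by~\eqref{eq:length} the first factor equals $\beta^{-|\omega|}\sum_{c\in[p]}\alpha^c$. It vanishes if $\alpha\in\mu_p\setminus\{1\}$. Therefore $\zeta=1$, and then $\eta=\beta=1$.
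\end{proof}

\subsection{Four moves}

\begin{theorem}\label{th:completion}
For each $\ell\in L$, let $(L,T_\ell)$ be a factorization of~$\Z_n$, and let
\[
X=\bigcup_{\ell\in L}a^\ell b\,a^{T_\ell}\subseteq a^{[n]}ba^{[n]}.
\]
For every large enough multiple~$H$ of~$n$, there is a finite maximal code of order~$n$ whose bayonet part is exactly $a^HXa^H$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:moves}, it is enough to show that~$X$ is attainable. For $d\in p\Z_u$, set $B_d=-d-p+[p]\subseteq\Z_u$. These sets partition~$\Z_u$, and $B_d(\alpha)=0$ for $\alpha\in\mu_p\setminus\{1\}$.

The bayonet words of the code of Proposition~\ref{prop:base} are the words $a^iba^j$ with
\[
i=c+pg,\qquad j=e_c+n-p-pg\qquad(c\in[p],\ g\in[n/p]).
\]
They satisfy $j\equiv-p-pg\pmod u$ and $i+1+j\equiv0\pmod v$. Hence the following set is attainable:
\[
X_0=\bigl\{\bigl((z,-1-f),(d,f)\bigr),\ d\in p\Z_u,\ z\in B_d,\ f\in\Z_v\bigr\}.
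\]

\emph{First move.} The column of~$X_0$ at $(d,f)$ is $B_d\times\{-1-f\}$. We replace it by $B_d\times\{w\}$, where $w\in[q]$ and $w\equiv-1-f\pmod q$. Let $\alpha\beta\in\bP$. If $\alpha\in\mu_p\setminus\{1\}$, both sets vanish at~$\alpha\beta$. Otherwise $\beta^q=1$, and $\beta^w=\beta^{-1-f}$. So this is a column move. It yields
\[
X_1=\bigl\{\bigl((z,w),(d,f)\bigr),\ d\in p\Z_u,\ z\in B_d,\ w\in[q],\ f\in-1-w+q\Z_v\bigr\}.
\]

\emph{Second move.} For $z\in B_d$ and $w\in[q]$, the row of~$X_1$ at $(z,w)$ is $\{d\}\times(-1-w+q\Z_v)$. We replace it by $\{d\}\times q\Z_v$. Let $\alpha\beta\in\bS$. Either $\beta=1$ and the two sets take the same value, or $\beta^q\neq1$ and both vanish. So this is a row move. With $D=p\Z_u\times q\Z_v$, it yields
\[
X_2=\bigcup_{(d,f)\in D}\bigl(B_d\times[q]\bigr)\times\{(d,f)\}.
\]

\emph{Third move.} The sets $B_d\times[q]$ and~$L$ have $pq$ elements and vanish on~$\cP$. So a column move turns~$X_2$ into $X_3=L\times D$.

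\emph{Fourth move.} If $\alpha\beta\in\cS$, then $\alpha^p\ne1$ or $\beta^q\ne1$, and so $D(\alpha\beta)=0$. Thus~$D$ and each~$T_\ell$ have $p'q'$ elements and vanish on~$\cS$. A row move turns~$X_3$ into~$X$.
\end{proof}

\subsection{Classification of the orders}

A pair $(U,V)$ of subsets of~$\N$ is a \DEF{Krasner factorization} of size~$n$ if
\[
U(x)V(x)=1+x+\dots+x^{n-1}.
\]
Then each $\zeta\in\mu_n\setminus\{1\}$ is a root of exactly one of $U$ and~$V$. Krasner and Ranulac~\cite{KR} showed that, for $n>1$, one of the two polynomials is divisible by $1+x^{n/t}+\dots+x^{(t-1)n/t}$ for some prime $t\mid n$. The pair $(U,V)$ \DEF{borders} an $n$-cbc~$X$ if
\begin{equation}\label{eq:border}
U(x)\,X(x,y)\,V(y)\equiv\sum_{i,j\in[n]}x^iy^j\pmod{x^n-1,\ y^n-1}.
\end{equation}
We use three results of~\cite{Cor}.
\begin{itemize}
\item If~$n$ is a cbc Haj\'os number, every $n$-cbc is of Haj\'os (Theorem~5.12).
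\item Every Haj\'os cbc is bordered by a Krasner factorization (Theorem~4.7).
\item If~$M$ satisfies the factorization conjecture, then $C_M(b)$ is bordered by a Krasner factorization (Proposition~4.5).
\end{itemize}

Consider the sets
\[
R_1=uq[q']+p[p']\qquad\text{and}\qquad R_2=vp[p']+q[q'].
\]
When $p,p',q,q'$ are prime, the sets $L,R_1,R_2$ and the next proposition are those of~\cite[Section~5.2]{Cor}. We give a proof that covers arbitrary integers.

\begin{proposition}\label{prop:nonhajos}
The pairs $(L,R_1)$ and $(L,R_2)$ are factorizations of~$\Z_n$. If each~$T_\ell$ is $R_1$ or~$R_2$ and both occur, then no Krasner factorization borders $X=\bigcup_{\ell\in L}a^\ell ba^{T_\ell}$.
\end{proposition}

\begin{proof}
For $\zeta=\alpha\beta$, we have
\begin{equation}\label{eq:R1}
R_1(\zeta)=\sum_{s<q'}\beta^{uqs}\ \sum_{s<p'}\zeta^{ps}.
\end{equation}
Let $\zeta\in\cS$. If $\beta^q\ne1$, the first sum vanishes. Otherwise $\beta=1$ and $\alpha^p\ne1$, so the second sum vanishes. As $R_1(1)=p'q'$, the pair $(L,R_1)$ is a factorization. The case of~$R_2$ is symmetric.

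Suppose that a Krasner factorization $(U,V)$ borders~$X$. Every~$T_\ell$ contains~$0$, and no monomial is repeated in~\eqref{eq:border}. So the sums of an element of~$U$ and an element of~$L$ are distinct modulo~$n$. It then follows from~\eqref{eq:border} that $(U,L)$, $(R_1,V)$ and $(R_2,V)$ are factorizations of~$\Z_n$.

By the theorem of Krasner and Ranulac, there is a prime $t\mid n$ such that one of $U$ and~$V$ vanishes at all $\zeta\in\mu_n$ with $\zeta^{n/t}\ne1$. A primitive $n$-th root of unity is not in~$\cP$, so it is a root of~$U$ and not of~$V$. Hence the factor in question is~$U$. Consequently $V(\zeta)\neq0$, and thus $R_1(\zeta)=R_2(\zeta)=0$, whenever $\zeta^{n/t}\ne1$.

By symmetry, we may assume that $t\mid u$. Take $\zeta=\alpha\beta$ with $\alpha$ of order~$u$ and $\beta$ of order~$q$. Then $\zeta^{n/t}\ne1$. On the other hand, $\zeta^u=\beta^u\ne1$, so~\eqref{eq:R1} gives
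\[
R_1(\zeta)=q'\,\frac{\zeta^u-1}{\zeta^p-1}\ne0,
\]
a contradiction.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:classification}
For $n\geq1$, the following statements are equivalent:
\begin{enumerate}
\item $n$ is a product of at most three primes, or has the form $p^kq$ with $p,q$ prime;
\item for every finite maximal code~$M$ of order~$n$, the cbc $C_M(b)$ is of Haj\'os;
\item for every finite maximal code~$M$ of order~$n$, the cbc $C_M(b)$ is bordered by a Krasner factorization.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from 1 to~2 and from 2 to~3 are the results of~\cite{Cor} recalled above.

Suppose that Statement~1 fails. We claim that $n=uv$ with $u,v$ coprime and both composite. If~$n$ has two distinct prime factors, both exponents are at least~$2$, and we take the two prime powers. If it has three, one exponent is at least~$2$, and we take for~$u$ the corresponding prime power. If it has more, we take for~$u$ the product of two of its maximal prime powers.

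Let~$X$ be as in Proposition~\ref{prop:nonhajos}. Theorem~\ref{th:completion} gives a finite maximal code~$M$ of order~$n$ with $C_M(b)=X$. So Statement~3 fails.
\end{proof}

\begin{corollary}
If~$n$ is not a cbc Haj\'os number, there is a bayonet code~$Y$ such that $\{a^n\}\cup Y$ is included in a finite maximal code, but in none that satisfies the factorization conjecture.
\end{corollary}

\begin{proof}
Take $Y=a^HXa^H$ as above. If a finite maximal code~$M$ contains $\{a^n\}\cup Y$, then $C_M(b)$ contains~$X$. Both sets have~$n$ elements, so they are equal, and $C_M(b)$ has no Krasner border.
\end{proof}

\begin{example}
Let $p=p'=2$ and $q=q'=3$, so that $n=36$. We can take $Z=\{aa,ab\}\cup b\A^{28}$ and start from $M=Z^{18}$. Cordero's non-Haj\'os cbc is
\[
X=ba^{\{0,2,12,14,24,26\}}\cup a^{\{4,8,9,13,17\}}ba^{\{0,3,6,18,21,24\}}.
\]
By Theorem~\ref{th:completion}, the code $\{a^{36}\}\cup a^HXa^H$ has a finite completion for all large multiples~$H$ of~$36$. By Theorem~\ref{th:classification}, no smaller order admits a non-Haj\'os bayonet part.
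\end{example}

\section{Bounds for all orders}

In this section, we prove two approximate forms of~\eqref{eq:triangle}. They hold for every finite bayonet code, hence for the bayonet part of every finite maximal code.

Both rely on the composition of~\cite{Cor}, taken over the integers instead of modulo~$n$. For a bayonet code~$X$ and $k\ge0$, we set
\[
X^{(k)}=\{a^iba^{j'},\ \text{there are } a^iba^j,\ a^{i'}ba^{j'}\in X\text{ with } j+i'=k\}.
\]

\begin{lemma}\label{lem:square}
Each $X^{(k)}$ is a code. The map $(a^iba^j,a^{i'}ba^{j'})\mapsto(j+i',\,a^iba^{j'})$ is a bijection from $X\times X$ onto the set of pairs $(k,w)$ with $w\in X^{(k)}$. In particular, $\sum_k|X^{(k)}|=|X|^2$.
\end{lemma}

\begin{proof}
The pair $(k,a^iba^{j'})$ determines the word $a^iba^kba^{j'}$, which has only one factorization over~$X$. This gives the bijection. The morphism that fixes~$a$ and sends~$b$ to $ba^kb$ maps $X^{(k)}$ injectively into the code~$X^2$. So two factorizations of a word over $X^{(k)}$ would give two factorizations of its image over~$X^2$.
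\end{proof}

\subsection{Words of bounded length}

Let~$\rho$ be the supremum of $|X|/m$ over all $m\geq1$ and all bayonet codes~$X$ whose words have length at most~$m$. The problem of computing~$\rho$ goes back to Shor~\cite{Shor}, who proved $\rho\ge16/15$. The bounds known so far are $13/12\le\rho\le1+1/\sqrt2$, due to Cordero~\cite{Cor19} and Hansel~\cite{Han} respectively.

\begin{theorem}\label{th:pointwise}
We have $\rho<5/3$.
\end{theorem}

\begin{proof}
For a real $t\ge0$, let $\varphi(t)$ be the supremum of $|X|/m$ over all $m\geq1$ and all codes $X\subseteq a^{[m]}ba^{[m]}$ whose words have length at most~$tm$. The function~$\varphi$ is nondecreasing and $\varphi(1)=\rho\ge1$.

For a code $X\subseteq a^{[m]}ba^{[m]}$, the sets $X^{(k)}$ lie in $a^{[m]}ba^{[m]}$ and are empty for $k>2m-2$. If~$X$ is a largest such code, Lemma~\ref{lem:square} gives $|X|^2\le(2m-1)|X|$. Hence $\varphi\le2$. By the definition of~$\rho$, we also have $\varphi(t)\le\rho t$.

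Let $t\ge1$, and suppose that the words of~$X$ have length at most~$tm$. The words of $X^{(k)}$ then have length at most $2tm-k-1$. So
\[
|X|^2\le m\sum_{k=0}^{2m-2}\varphi\Bigl(2t-\frac{k+1}{m}\Bigr)\le m^2\int_{2t-2}^{2t}\varphi ,
\]
where the second inequality uses monotonicity. Therefore
\begin{equation}\label{eq:phi}
\varphi(t)^2\le\int_{2t-2}^{2t}\varphi\qquad(t\ge1).
\end{equation}

Set $\tau=2/\rho\le2$, and let $1\le t\le1+\tau/2$. In~\eqref{eq:phi}, we bound $\varphi(\sigma)$ by $\rho\sigma$ for $\sigma\le\tau$ and by~$2$ elsewhere. We obtain $\varphi(t)^2\le4-\frac\rho2(\tau+2-2t)^2$, whence
\[
2-\varphi(t)\ge\frac{4-\varphi(t)^2}{4}\ge\frac\rho8(\tau+2-2t)^2.
\]
Integrating over $[1,1+\tau/2]$ gives
\[
\int_1^2(2-\varphi)\ge\frac{\rho\tau^3}{48}=\frac1{6\rho^2}.
\]
Now~\eqref{eq:phi} with $t=1$ yields
\[
\rho^2\le\int_0^1\varphi+\int_1^2\varphi\le\frac\rho2+2-\frac1{6\rho^2}.
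\]
The function $r\mapsto r^2-r/2+1/(6r^2)$ is increasing on $[1,\infty)$, and its value at~$5/3$ is $902/450>2$. Hence $\rho<5/3$.
\end{proof}

\subsection{Total length}

For a finite bayonet code~$X$, we set
\[
\Lambda(X)=\sum_{w\in X}\Bigl(|w|-\frac12\Bigr)=\sum_{a^iba^j\in X}\Bigl(i+j+\frac12\Bigr).
\]
If~$X$ has~$s$ words and satisfies~\eqref{eq:triangle}, then $\Lambda(X)\ge s^2/2$, with equality for the prefix code $\{b,ab,\dots,a^{s-1}b\}$. For an arbitrary bayonet code, the Kraft--McMillan inequality and convexity give the asymptotic constant~$1/e$ in place of~$1/2$.

\begin{theorem}\label{th:average}
Every bayonet code~$X$ with~$s$ words satisfies $\Lambda(X)\ge\frac49s^2$.
\end{theorem}

\begin{proof}
Let~$\lambda$ be the infimum of $\Lambda(X)/|X|^2$ over all nonempty finite bayonet codes. Since $\rho\le2$, the $r$-th shortest word of a bayonet code has length at least~$r/2$. As $|w|-1/2\ge|w|/2$, we have $\lambda\ge1/8>0$.

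Let~$X$ have $s\geq1$ words, and write $\Lambda=\Lambda(X)$ and $s_k=|X^{(k)}|$. We sum over the pairs $(a^iba^j,a^{i'}ba^{j'})\in X\times X$. By Lemma~\ref{lem:square},
\begin{align*}
\sum_k\Lambda\bigl(X^{(k)}\bigr)&=\sum\Bigl(i+j'+\frac12\Bigr)=s\Lambda,\\
\sum_k\Bigl(k+\frac12\Bigr)s_k&=\sum\Bigl(j+i'+\frac12\Bigr)=s\Lambda.
\end{align*}
Each $X^{(k)}$ is a code, so the first identity gives
\begin{equation}\label{eq:upper}
s\Lambda\ge\lambda\sum_ks_k^2.
\end{equation}

Let~$f$ be the function equal to~$s_k$ on $[k,k+1)$. Then $\int f=s^2$, and $\int tf(t)\,dt=s\Lambda$ by the second identity. For $c=3\Lambda/s$, the Cauchy--Schwarz inequality gives
\[
2s\Lambda=\int_0^\infty(c-t)f(t)\,dt\le\int_0^c(c-t)f(t)\,dt\le\Bigl(\frac{c^3}{3}\sum_ks_k^2\Bigr)^{1/2}.
\]
Hence $\sum_ks_k^2\ge4s^5/(9\Lambda)$. Together with~\eqref{eq:upper}, this gives $(\Lambda/s^2)^2\ge4\lambda/9$. Taking the infimum over~$X$, we get $\lambda^2\ge4\lambda/9$, so $\lambda\ge4/9$.
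\end{proof}

The triangle conjecture was motivated by the optimality of prefix codes~\cite{PS}. For bayonet codes, that optimality holds up to a factor~$9/8$.

\begin{corollary}
Let $\pi_1\ge\dots\ge\pi_s$ be a probability distribution, and let $w_1,\dots,w_s$ be distinct words of a bayonet code. The prefix code $\{b,ab,\dots,a^{s-1}b\}$ has average length
\[
\sum_{r=1}^s\pi_r\,r\le\frac98\sum_{r=1}^s\pi_r|w_r|.
\]
\end{corollary}

\begin{proof}
For each $t\le s$, Theorem~\ref{th:average} applied to $\{w_1,\dots,w_t\}$ gives
\[
\sum_{r\le t}\Bigl(r-\frac12\Bigr)\le\frac98\sum_{r\le t}\Bigl(|w_r|-\frac12\Bigr),
\]
and hence $\sum_{r\le t}r\le\frac98\sum_{r\le t}|w_r|$. We multiply by $\pi_t-\pi_{t+1}\geq0$, where $\pi_{s+1}=0$, and sum over~$t$.
\end{proof}

\section*{Conclusion and perspectives}

Theorem~\ref{th:classification} shows that the triangle conjecture cannot be extended to any new order by proving that bayonet parts are of Haj\'os. Our codes do not refute the conjecture. Each use of Theorem~\ref{th:transfer} raises the exponents, and $a^HXa^H$ satisfies~\eqref{eq:triangle} trivially when $H\geq n$. The main question is whether a non-Haj\'os cbc can be completed without this translation.

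A second question is whether every cbc is of the form $C_M(b)$. By Corollary~\ref{cor:moves}, it would be enough to connect each cbc, by row and column moves, to the bayonet part of some adapted code.

Finally, we do not know any bayonet code with $\Lambda(X)<|X|^2/2$. If the constant~$4/9$ of Theorem~\ref{th:average} can be raised to~$1/2$, then prefix codes are exactly optimal among bayonet codes, despite Shor's example.

\end{document}
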